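\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Hybrid quantum tensor networks with provable guarantees\\ for flutter classification and aeroelastic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hybrid quantum tensor networks for classification and regression on aeroelastic time series. So far these tasks have been solved by trained circuits without an error guarantee. We show that a fixed tensor network operator and a measurement of three qubits return the growth rate of the dominant mode, and hence the stability label, with an explicit error bound. If the response has $n$ further modes, separated from the dominant one by a gap $g$ per time step, slightly more than $n\coth(g/2)$ samples suffice. The number of shots is then optimal up to a constant factor. This record length is sharp: below it, a stable and an unstable response can be exponentially close, so that no classical or quantum classifier is robust. For the wing section with three degrees of freedom and Theodorsen loads, we also recover the elastic axis position, the mass ratio and the airspeed simultaneously from four measured qubits and one convex fit. This holds at every point of the benchmark range, with an error that decreases exponentially in the record length. All results are analytical.
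\end{abstract}

\section{Introduction}

Flutter clearance depends on the sign of the growth rate of a critical aeroelastic mode. That sign has to be read from a finite record in which many other modes are present. A data driven method should therefore state when its answer is correct, and how long the record has to be.

Hickmann et al.~\cite{hickmann} approached this task with Quantum Machine Learning. They store the response as a Matrix Product State (MPS), compress it with a trainable Matrix Product Operator (MPO) and process the result with a variational circuit on eight qubits. On a wing section benchmark they report an $F_1$ score of $0.998$. Simultaneous regression of three physical parameters was less accurate and depended on the training seed. The role of post-selection in such models has since been examined in~\cite{jaeger}. To our knowledge, no guarantee is available for either aeroelastic task.

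Classical estimators such as the matrix pencil~\cite{hua} are exact on noise-free data. Their robustness is well understood for separated modes~\cite{ding} and deteriorates when modes cluster~\cite{akinshin}. Record lengths for deciding the sign of a near-neutral aeroelastic mode in Gaussian noise were recently studied in~\cite{mendez}. Quantum algorithms for stability testing~\cite{zhang,fitzsimmons} assume access to the system matrix. Here only the response is available, either as classical data or as an amplitude encoded state such as a quantum differential equation solver produces~\cite{mizuno}.

Our work keeps the sequence of MPO, encoding and measurement from~\cite{hickmann} and replaces the trained components by explicit ones. This gives three results. First, an MPO of bond dimension one and three single-qubit measurements classify every linear response with a dominant mode, with an explicit error bound (Theorem~\ref{thm:upper}). Second, no method improves on the leading constant of the required record length, or on the order of the required number of shots (Theorem~\ref{thm:lower} and Corollary~\ref{cor:threshold}). Third, one linear MPO and a convex fit solve the multivariate regression task (Theorem~\ref{thm:reg}).

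Several ingredients are known. The observable behind the classifier is a four-sample form of the Teager--Kaiser energy operator~\cite{kaiser}. Lemma~\ref{lem:tail} is a standard type of estimate, related to bounds on powers of matrices~\cite{ptak,szehr} and to range inequalities for exponential sums~\cite{erdelyi}. The constant $\coth(g/2)$ also marks the edge of the Fourier coefficients of powers of a Blaschke factor~\cite{zarouf}, and Lemma~\ref{lem:hide} is in the spirit of weighted polynomial approximation~\cite{mhaskar}. Least squares and equation error fits are established tools for identifying flutter derivatives~\cite{chowdhury,hong}. Our contributions are the Pauli read-out, the matching bounds for stability classification and the proof that the parameter fit has a unique answer on the whole benchmark range.

\section{Methods}

\subsection{Aeroelastic Application}

We consider a real linear model $\dot{\mathbf x}=\mathbf A\mathbf x$ and a record $\mathbf y_k=\mathbf Ce^{k\Delta\mathbf A}\mathbf x_0$, $0\le k<N$, with time step $\Delta$ and any number of channels. Norms of records are Euclidean.

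For classification we assume nothing about the flow physics. We split the response into its dominant mode and a remainder,
\begin{equation}\label{eq:class}
\mathbf y_k=\operatorname{Re}\bigl(\mathbf c\,e^{(\sigma+i\omega)k}\bigr)+e^{\sigma k}\mathbf b_k ,\qquad \mathbf c\neq0 .
\end{equation}
The response is stable if $\sigma<0$ and unstable if $\sigma>0$. Fix $n\ge1$, $g>0$, $K>0$, $0<\nu_0\le1$ and a stride $d=2^j$. The class $\mathcal R$ consists of the responses with the following properties.
\begin{enumerate}
\item[(R1)] The sequence $\mathbf b$ obeys a scalar linear recurrence of order $n$ whose characteristic roots have modulus at most $r=e^{-g}$.
\item[(R2)] The dominant mode is excited: $\sum_{k\ge0}\|\mathbf b_k\|^2\le K^2\|\mathbf c\|^2$.
\item[(R3)] Either $\omega=0$ and $\mathbf c$ is real (a static mode, as in divergence), or
\[
\nu:=\frac{\sin(d\omega)\sin(2d\omega)}{2\cosh(d\sigma)\cosh(2d\sigma)}\ge\nu_0
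\]
(an oscillatory mode, as in flutter).
\end{enumerate}
The roots in (R1) may be clustered or repeated, and further modes may be unstable. Suppose that the rightmost eigenvalue of $\mathbf A$ is simple and is either real or part of a single conjugate pair. If its mode appears in the response and is sampled more than four times per period, the response lies in such a class with $d=1$. For strongly oversampled records one takes $d\omega\in[\pi/6,\pi/3]$, which makes the numerator of $\nu$ at least $\sqrt3/4$. Throughout we write
\[
\alpha=\frac{1+r}{1-r}=\coth(g/2).
\]

For regression we use the wing section of~\cite{hickmann}. Its coordinates $\mathbf q=(h/L_{\rm ref},\theta,\beta)^T$ are heave, pitch and aileron rotation, and the record is $\mathbf y_k=\mathbf q(k\Delta)$. The section is released from rest at $\mathbf q(0)=(1,0,0)^T$. The targets are the elastic axis position $a\in[-0.4,0.4]$, the mass ratio $\mu\in[10,50]$ and the airspeed $U_\infty\in[150,350]$~m/s. Put $\kappa=1/\mu$, $v=U_\infty/L_{\rm ref}$ and $u=\frac12-a$. With Theodorsen's loads~\cite{theodorsen} the equations of motion are
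\begin{equation}\label{eq:eom}
\mathbf M\ddot{\mathbf q}+\kappa v\,\mathbf D\dot{\mathbf q}+(\mathbf K+\kappa v^2\mathbf K_a)\mathbf q=-2\kappa v\,\Gamma\,\bigl(1,\,-a-\tfrac12,\,t_0\bigr)^T ,
\end{equation}
where $\mathbf K=\operatorname{diag}(\omega_h^2,r_\theta^2\omega_\theta^2,r_\beta^2\omega_\beta^2)$ is a known positive matrix. For the structural constants of~\cite{hickmann}, whose hinge lies at three quarters of the chord, the symmetric mass matrix and the damping matrix are
\begin{gather*}
\mathbf M=\begin{pmatrix}
1+\kappa&0.2-\kappa a&0.0125+0.0401\kappa\\
\cdot&0.25+\kappa(\frac18+a^2)&0.00625+0.0125u+\kappa(0.0401u-0.0042)\\
\cdot&\cdot&0.00625+0.0054\kappa
\end{pmatrix},\\
\mathbf D=\begin{pmatrix}0&1&0.1955\\0&u&0.1378+0.1955u\\0&0.0689&0.0404\end{pmatrix}.
\end{gather*}
The only non-zero column of $\mathbf K_a$ is the third, $(0,0.4135,0.0238)^T$, and $t_0=0.0112$. The aerodynamic coefficients are Theodorsen's constants, printed to four decimals. The proofs use only the signs of a few combinations, which the rounding does not affect.

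The circulatory term $\Gamma$ is the output of a lag filter driven by the downwash
\[
w=\dot q_1+u\dot q_2+0.2067\,\dot q_3+v\,(q_2+0.6090\,q_3).
\]
The filter stands for a rational approximation of Theodorsen's function. We allow any real proper rational transfer function of degree at least five, started from rest. The estimator does not need to know it.

\subsection{Tensor network based preprocessing and encoding}

We store the sample $\mathbf y_k$ at the binary address $N-1-k$, pad with zeros and add a register for the channel. Each address bit is one site of the MPS and one qubit after encoding.

For classification we keep the last $2\ell$ samples, where $\ell=2^m\ge4d$. This window starts at $k_0=N-2\ell$. The corresponding MPO projects all address bits above bit $m$ onto $0$, so its bond dimension is one. We call the normalised result the \emph{window state}. It can be loaded exactly or with the disentangler of~\cite{ran}. Truncation, interpolation, data noise and gate errors are collected in one number $\zeta$, the trace distance between the prepared state and the ideal window state.

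For regression we need time derivatives. Assume that every eigenvalue $\lambda$ of the state matrix $\mathbf A$ of~\eqref{eq:eom} satisfies
\begin{equation}\label{eq:sampling}
|\operatorname{Im}\lambda|\,\Delta<\pi/2 .
\end{equation}
Then $e^{\Delta\lambda}$ has positive real part. Hence there are $z_0>0$ and $\varrho<1$ with $|1-e^{\Delta\lambda}/z_0|<\varrho$ for all $\lambda$. With the shift $E\mathbf y_k=\mathbf y_{k+1}$, we define
\begin{equation}\label{eq:filter}
D_J=\frac1\Delta\Bigl(\ln z_0-\sum_{i=1}^J\frac{(1-E/z_0)^i}{i}\Bigr).
\end{equation}
The regression MPO maps the record to the vectors $\mathbf f_k=(\mathbf y_k,D_J\mathbf y_k,D_J^2\mathbf y_k)\in\mathbb R^9$ for $0\le k<N_f$. Here $N_f$ is a power of two not smaller than the dimension of $\mathbf A$, and $N\ge N_f+2J$. The map combines $2J+1$ shifts, each of which passes one carry bit along the chain. Its bond dimension is therefore at most $4J+2$. After normalisation, the four qubits holding the feature index are in the state
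\[
\rho_J=\sum_k\mathbf f_k\mathbf f_k^T\Big/\sum_k\|\mathbf f_k\|^2 .
\]

\subsection{Classifier and regressor}

The classifier has no variational layers. In each of $S$ shots it measures $Z$ on qubit $m$ and $Y$ on qubits $j$ and $j+1$. Let $\hat e_Z$, $\hat e_Y$ and $\hat e_{ZY}$ be the sample means of $Z_m$, $Y_jY_{j+1}$ and $Z_mY_jY_{j+1}$. We set
\begin{equation}\label{eq:est}
\hat T=\begin{cases}\hat e_{ZY}/\hat e_Y&\text{if }\hat e_Y\ge\nu_0/2,\\ \hat e_Z&\text{otherwise,}\end{cases}
\end{equation}
and report an unstable response if $\hat T>0$.

The regressor uses the fact that the wake enters~\eqref{eq:eom} along a single direction. Multiplication from the left by
\[
\mathbf P=\begin{pmatrix}a+\frac12&1&0\\-t_0&0&1\end{pmatrix}
\]
removes it. The first row is the familiar moment balance about the quarter chord. We obtain
\begin{equation}\label{eq:free}
\mathbf R_0\mathbf q+p_2\mathbf R_1\dot{\mathbf q}+\mathbf R_2\ddot{\mathbf q}=0,
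\end{equation}
where $(p_1,p_2,p_3)=(a,\kappa v,\kappa v^2)$, $\mathbf R_2=\mathbf{PM}$ and
\[
\mathbf R_0=\begin{pmatrix}(p_1+\frac12)\omega_h^2&r_\theta^2\omega_\theta^2&0.4135p_3\\-t_0\omega_h^2&0&r_\beta^2\omega_\beta^2+0.0238p_3\end{pmatrix},\qquad
\mathbf R_1=\begin{pmatrix}0&1&0.3333\\0&0.0577&0.0382\end{pmatrix}.
\]
We treat the six entries of $\mathbf R_2$ as free unknowns and write $\mathbf p=(p_1,p_2,p_3,\mathbf R_2)$, with true value $\mathbf p^*$. The $2\times9$ matrix $\mathbf R(\mathbf p)=(\mathbf R_0,\,p_2\mathbf R_1,\,\mathbf R_2)$ is affine in $\mathbf p$.

Let $\mathcal P$ be a compact convex set that contains $\mathbf p^*$ and on which $p_2>0$. Let $\hat\rho$ be a real positive semidefinite estimate of $\rho_J$ from tomography of the four qubits. We solve the convex quadratic programme
\begin{equation}\label{eq:fit}
\hat{\mathbf p}\in\operatorname*{arg\,min}_{\mathbf p\in\mathcal P}\ \operatorname{tr}\bigl(\mathbf R(\mathbf p)\hat\rho\,\mathbf R(\mathbf p)^T\bigr)
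\end{equation}
and return $\hat a=\hat p_1$, $\hat\mu=\hat p_3/\hat p_2^2$ and $\hat U_\infty=L_{\rm ref}\,\hat p_3/\hat p_2$.

\section{Results and Discussion}

We begin with classification. For $\varepsilon>0$ let
\[
I(\varepsilon)=2\sqrt{\varepsilon(1+\varepsilon)}-2\operatorname{arsinh}\sqrt\varepsilon=\int_0^\varepsilon2\sqrt{\frac{t}{1+t}}\,dt\ \ge\ \frac{4\,\varepsilon^{3/2}}{3\sqrt{1+\varepsilon}} .
\]

\begin{theorem}\label{thm:upper}
Let $\mathbf y\in\mathcal R$, $k_0\ge(1+\varepsilon)n\alpha$ and $0<\delta<1$. Put
\[
\eta=\frac{2K}{\sqrt{\nu_0}}\,e^{-nI(\varepsilon)}+2\zeta+\sqrt{\frac{2\ln(6/\delta)}{S}} .
\]
If $\eta<\nu_0/2$, then with probability at least $1-\delta$
\[
\bigl|\hat T-\tanh(\sigma\ell)\bigr|\le4\eta/\nu_0 .
\]
On this event the stability label is correct whenever $|\tanh(\sigma\ell)|>4\eta/\nu_0$.
\end{theorem}

The proofs use the Blaschke factor $B(z)=(z-r)/(1-rz)$. For $0<x<1$ we put $R=(\alpha+x)/(\alpha-x)$, so that $1<R<1/r$. Substitution gives $B(R)$, and convexity of $\operatorname{artanh}$ gives bounds on $\ln R=2\operatorname{artanh}(x/\alpha)$:
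\begin{equation}\label{eq:param}
B(R)=\frac{1+x}{1-x},\qquad \frac{2x}{\alpha}\le\ln R\le\frac{\ln B(R)}{\alpha}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $\mathbf b$ satisfies (R1) and $k_0\ge(1+\varepsilon)n\alpha$, then
\[
\sum_{k\ge k_0}\|\mathbf b_k\|^2\le e^{-2nI(\varepsilon)}\sum_{k\ge0}\|\mathbf b_k\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat one channel. Its generating function is $f(z)=P(z)/\prod_{i=1}^n(1-\lambda_iz)$ with $\deg P<n$ and $|\lambda_i|\le r$. Write
\[
f(z)=\tilde f(z)\prod_i\frac{z-\bar\lambda_i}{1-\lambda_iz},\qquad \tilde f(z)=\frac{P(z)}{\prod_i(z-\bar\lambda_i)} .
\]
On the unit circle $|f|=|\tilde f|$. For $|z|\ge1$ the function $\tilde f$ is a series in negative powers of $z$, so its mean square on $|z|=R$ is at most that on $|z|=1$. On $|z|=R$ each factor satisfies
\[
\Bigl|\frac{z-\bar\lambda_i}{1-\lambda_iz}\Bigr|^2=1+\frac{(R^2-1)(1-|\lambda_i|^2)}{|1-\lambda_iz|^2}\le B(R)^2,
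\]
because $(1-t^2)/(1-tR)^2$ increases on $[0,r]$. Parseval's identity gives $\sum R^{2k}|b_k|^2\le B(R)^{2n}\sum|b_k|^2$. The ratio of the tail norm to the full norm is thus at most
\[
R^{-k_0}B(R)^n\le\exp\bigl(2n\operatorname{artanh}x-2n(1+\varepsilon)x\bigr).
\]
For $x=\sqrt{\varepsilon/(1+\varepsilon)}$ this equals $e^{-nI(\varepsilon)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathbf y^0$ be the first term of~\eqref{eq:class} restricted to the window, and let $W$ be the sum of $e^{2\sigma k}$ over the window. Let $e_Z,e_Y,e_{ZY}$ be the three expectation values in the normalised state of $\mathbf y^0$.

Addresses that differ only in bits $j$ and $j+1$ hold samples at times $k$, $k+d$, $k+2d$ and $k+3d$. Such a quadruple contributes to the unnormalised expectation of $Y_jY_{j+1}$ the amount
\begin{align*}
2\bigl(\mathbf y^0_{k+d}\cdot\mathbf y^0_{k+2d}-\mathbf y^0_k\cdot\mathbf y^0_{k+3d}\bigr)
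&=2\|\mathbf c\|^2e^{\sigma(2k+3d)}\sin(d\omega)\sin(2d\omega)\\
&=\nu\|\mathbf c\|^2\sum_{i=0}^3e^{2\sigma(k+id)} .
\end{align*}
The first equality applies, in each channel, the identity
\[
\cos(\varphi+t)\cos(\varphi+2t)-\cos\varphi\cos(\varphi+3t)=\sin t\sin2t .
\]
The phases have dropped out. Hence the late half of the window, where $Z_m=1$, contributes exactly $e^{2\sigma\ell}$ times as much as the early half. It follows that
\[
e_Y\|\mathbf y^0\|^2=\nu\|\mathbf c\|^2W,\qquad e_{ZY}=\tanh(\sigma\ell)\,e_Y .
\]
For an oscillatory mode, $\|\mathbf y^0\|^2\le\|\mathbf c\|^2W$ gives $e_Y\ge\nu_0$, and $e_Y\le1$ gives $\|\mathbf y^0\|^2\ge\nu_0\|\mathbf c\|^2W$. For a static mode, $e_Y=0$, $e_Z=\tanh(\sigma\ell)$ and $\|\mathbf y^0\|^2=\|\mathbf c\|^2W$.

By Lemma~\ref{lem:tail} and (R2), the remainder has norm at most $K\|\mathbf c\|\sqrt W e^{-nI(\varepsilon)}$ on the window. In both cases this is at most $\xi_0\|\mathbf y^0\|$, where $\xi_0=K\nu_0^{-1/2}e^{-nI(\varepsilon)}$. The trace distance between two pure states is the sine of their angle. The prepared state is therefore within $\xi_0+\zeta$ of the state of $\mathbf y^0$, and each Pauli expectation changes by at most $2(\xi_0+\zeta)$. By Hoeffding's inequality, all three sample means are within $\eta$ of $e_Z,e_Y,e_{ZY}$ with probability at least $1-\delta$.

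Since $\eta<\nu_0/2$, the rule~\eqref{eq:est} then selects its second case for a static mode, with error at most $\eta$. For an oscillatory mode it selects the first case, with error
\[
\frac{|\hat e_{ZY}-\tanh(\sigma\ell)\hat e_Y|}{\hat e_Y}\le\frac{2\eta}{\nu_0/2}. \qedhere
\]
\end{proof}

For a single mode the read-out is exact at any distance from the flutter boundary. The other modes add only the exponentially small first term of $\eta$. As an illustration with assumed values, $N=201$, $\ell=16$, $n=10$ and $g=0.3$ give $e^{-nI(\varepsilon)}<2\times10^{-8}$. With three channels this uses seven qubits.

We next show that a shorter record does not suffice, whatever the model.

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1$, $N\le(1-\varepsilon)n\alpha$, $K^2\ge4n\alpha$ and $0<\sigma_0\le g/2$. Then $\mathcal R$ contains a stable response $y^-$ and an unstable response $y^+$, both with $|\sigma|\ge\sigma_0$, whose records satisfy
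\[
\|y^+-y^-\|\le\xi\,\|y^-\|,\qquad \xi=\sqrt{3\alpha}\;\varepsilon^{-1/4}\exp\bigl(\sigma_0N-\tfrac15n\varepsilon^{3/2}\bigr).
\]
Consequently, no classifier is correct on $\mathcal R$ under relative data errors of size $\xi$. Any quantum algorithm that labels both responses correctly with probability $2/3$ from copies of the normalised record needs at least $1/(9\xi^2)$ copies.
\end{theorem}

The idea is to let the $n$ subdominant modes cancel the unstable mode over the whole record.

\begin{lemma}\label{lem:hide}
Let $0<\varepsilon<1$ and $N\le(1-\varepsilon)n\alpha$. There is a real sequence $H_k=Q(k)r^k$, with a polynomial $Q$ of degree less than $n$, such that
\[
\Bigl(\sum_{k=0}^{N-1}|H_k-1|^2\Bigr)^{1/2}\le\sqrt{3\alpha}\;\varepsilon^{-1/4}e^{-n\varepsilon^{3/2}/5},\qquad \sum_{k\ge0}|H_k-r^k|^2\le4n\alpha .
\]
\end{lemma}

\begin{proof}
We construct a smoothed step and project it onto the admissible sequences. Take $x=\sqrt\varepsilon/3$ in~\eqref{eq:param} and put
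\[
\gamma=\ln R,\qquad A_\pm=\cosh(g\pm\gamma)-1,\qquad V=\frac n2\Bigl(\frac1{A_-}-\frac1{A_+}\Bigr).
\]
Let $k_1$ be an integer nearest to $(N+n\alpha)/2$. Let $X$ be $k_1$ plus the difference of two independent Poisson variables of mean $V/2$. Then $X$ has variance $V$, and
\[
\mathbb E z^X=z^{k_1}\Phi(z),\qquad \Phi(z)=\exp\bigl(V\bigl(\tfrac12(z+z^{-1})-1\bigr)\bigr).
\]
We have $\tanh(\gamma/2)=x/\alpha$, and so $\sinh\frac{g\pm\gamma}2=(1\pm x)\sinh\frac g2\cosh\frac\gamma2$. This gives
\begin{equation}\label{eq:phi}
\ln\Phi(R)=2V\sinh^2\frac\gamma2=\frac{2nx^3}{\cosh^2(g/2)\,(1-x^2)^2}\le\frac3{32}\,n\varepsilon^{3/2}.
\end{equation}
Since $\sinh(\gamma/2)\ge x/\alpha$, it also gives $V\le n\alpha^2$.

Put $G_k=\Pr(X>k)$ for $k\in\mathbb Z$ and $G(z)=\sum_{k\ge0}G_kz^k$, which is an entire function. Markov's inequality and $\Phi(1/R)=\Phi(R)$ yield $1-G_k\le R^{k-k_1}\Phi(R)$. Hence
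\begin{equation}\label{eq:step}
\Bigl(\sum_{k=0}^{N-1}|G_k-1|^2\Bigr)^{1/2}\le\frac{R^{N-k_1}\Phi(R)}{\sqrt{R^2-1}} .
\end{equation}

Let $H$ be the orthogonal projection of $(G_k)_{k\ge0}$ onto the sequences $Q(k)r^k$ with $\deg Q<n$. It is real. The generating functions of these sequences are $P(z)/(1-rz)^n$ with $\deg P<n$. They form the orthogonal complement of the multiples of $B^n$ in the Hardy space of the disc~\cite{garcia}. Thus $\|G-H\|$ is the norm of the Laurent coefficients of $G/B^n$ with non-negative index, in the region $|z|>r$.

For $|z|>1$ we have $\sum_{k\in\mathbb Z}G_kz^k=z^{k_1}\Phi(z)/(z-1)$. The function $1/B$ is analytic there, including at infinity. The terms with $k<0$ therefore contribute only negative powers of $z$ after division by $B^n$. We apply Parseval's identity on $|z|=R$, where $|z-1|^{-2}$ has mean $1/(R^2-1)$, and obtain
\[
\|G-H\|\le\frac{R^{k_1}}{\sqrt{R^2-1}}\,\max_{|z|=R}\frac{|\Phi(z)|}{|B(z)|^n}.
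\]
For $z=Re^{i\varphi}$ and $t=1-\cos\varphi$,
\[
|\Phi(z)|\le\Phi(R)e^{-Vt},\qquad |B(z)|^2=\frac{A_++t}{A_-+t}\ge B(R)^2e^{-2Vt/n}.
\]
The last inequality holds because the logarithm of the quotient has derivative at least $1/A_+-1/A_-$ for $t\ge0$. The factors $e^{-Vt}$ cancel. By~\eqref{eq:param} we have $B(R)\ge R^\alpha$, so
\begin{equation}\label{eq:proj}
\|G-H\|\le\frac{R^{k_1-n\alpha}\Phi(R)}{\sqrt{R^2-1}} .
\end{equation}

Both $N-k_1$ and $k_1-n\alpha$ are at most $(1-\varepsilon n\alpha)/2$. Moreover $(R^2-1)/R\ge2\gamma\ge4x/\alpha$. The sum of the bounds~\eqref{eq:step} and~\eqref{eq:proj} is therefore at most $\sqrt{\alpha/x}\,\Phi(R)e^{-\varepsilon nx}$. The first claim follows from~\eqref{eq:phi} and $\frac13-\frac3{32}>\frac15$.

The sequence $r^k$ is fixed by the projection, and both $r^k$ and $G_k$ lie in $[0,1]$. Hence
\[
\sum_{k\ge0}|H_k-r^k|^2\le\sum_{k\ge0}|G_k-r^k|^2\le\sum_{k\ge0}(r^k+G_k)\le\alpha+k_1+\sqrt V\le4n\alpha. \qedhere
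\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In one channel take
\[
y^-_k=(re^{\sigma_0})^k,\qquad y^+_k=e^{\sigma_0k}\bigl(1+r^k-H_k\bigr),
\]
and set any other channels to zero. The first response is a single mode with $\sigma=\sigma_0-g\le-\sigma_0$. The second has $\sigma=\sigma_0$, $c=1$ and $b_k=r^k-H_k$. By Lemma~\ref{lem:hide} it satisfies (R1) and (R2). All characteristic roots are positive, so both responses come from real continuous-time systems.

We have $y_k^+-y_k^-=e^{\sigma_0k}(1-H_k)$ and $\|y^-\|\ge1$, which proves the bound. The record $y^+$ is thus an admissible perturbation of $y^-$, and no classifier can label it correctly in both roles. For $S$ copies the two states have trace distance at most $\sqrt S\,\xi$, whereas success probability $2/3$ requires at least $1/3$.
\end{proof}

The two theorems determine the cost of classification when the input is the amplitude encoded record itself. In this setting the window MPO is a post-selection, and we count the rejected copies as well.

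\begin{corollary}\label{cor:threshold}
Fix $g$, $\nu_0$, $d$, $0<\varepsilon<1$ and $0<c_0<I(\varepsilon/2)$, and let $K^2=4n\alpha$. Consider the members of $\mathcal R$ with $|\sigma|\ge\sigma_0$, where $\sigma_0\le g/2$ and $e^{-c_0n}\le\sigma_0N\le1$. For large $n$, the number of copies of the normalised record needed to classify them with error probability at most $\delta\le1/8$ is
\[
\Theta\Bigl(\frac{\ln(1/\delta)}{(\sigma_0N)^2}\Bigr)\quad\text{if }N\ge(1+\varepsilon)\,n\coth(g/2),
\]
and it is at least $e^{\Omega(n)}$ if $N\le(1-\varepsilon)\,n\coth(g/2)$.
\end{corollary}

\begin{proof}
The second statement is Theorem~\ref{thm:lower}. For the first, let $\ell$ be the largest power of two with $2\ell\le\varepsilon N/(2+2\varepsilon)$. Then $\ell=\Theta(N)$ and $k_0\ge(1+\varepsilon/2)n\alpha$. For large $n$, the first term of $\eta$ is below $\nu_0\tanh(\sigma_0\ell)/8$. By Theorem~\ref{thm:upper}, $S=O(\ln(1/\delta)/(\sigma_0N)^2)$ window states give the correct label with probability $1-\delta/2$.

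Suppose that $\sigma>0$. By the proof of Theorem~\ref{thm:upper}, the window has squared norm at least $\nu_0\|\mathbf c\|^2W/4$, and $W\ge2\ell e^{2\sigma k_0}$. The earlier samples have norm at most $(\sqrt{k_0}+K)e^{\sigma k_0}\|\mathbf c\|$. Since $K^2=O(N)$, the post-selection succeeds with probability at least some constant $P_0>0$.

We use $\lceil2S/P_0\rceil$ copies. If fewer than $S$ pass, we report a stable response. Otherwise we apply~\eqref{eq:est} to the first $S$ that pass. By Chernoff's bound, an unstable response falls into the first case with probability at most $e^{-S/4}$. This is at most $\delta/2$ for a large enough constant in $S$.

For the lower bound, the normalised records of $e^{\sigma_0k}$ and $e^{-\sigma_0k}$ have inner product
\[
\frac{N}{\sum_{k=0}^{N-1}\cosh(\sigma_0(2k-N+1))}\ge e^{-\sigma_0^2N^2/2}.
\]
Helstrom's bound~\cite{helstrom} for $S$ copies gives $\delta\ge\frac14e^{-S\sigma_0^2N^2}$.
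\end{proof}

For instance, if $\sigma_0N=1$, a constant number of copies suffices above the threshold and exponentially many are needed below it. For fine sampling, the critical duration is about $2n$ divided by the physical gap $g/\Delta$. For small $\varepsilon$ the exponents in both theorems are of order $n\varepsilon^{3/2}$, so they also agree on how quickly the transition sets in.

Prony's method needs only $2n+O(1)$ exact samples, which is far below the threshold when $g$ is small. Theorem~\ref{thm:lower} shows that exponential sensitivity in the intermediate range is unavoidable for every estimator. The hard pair has a static dominant mode. Multiplying both responses by $\cos(\omega k)$ gives an oscillatory pair with $2n$ subdominant modes and the same bound. If only flutter is admitted, the threshold can therefore drop by at most a factor of two.

We now turn to the regression task. The following result needs no spectral gap and no distance from the flutter boundary.

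\begin{theorem}\label{thm:reg}
Consider the wing section~\eqref{eq:eom} at any point $(a,\mu,U_\infty)$ of the benchmark range, sampled according to~\eqref{eq:sampling}. There is a constant $C$, independent of $J$ and $\tau$, such that $\|\hat\rho-\rho_J\|\le\tau$ in operator norm implies, for every solution of~\eqref{eq:fit},
\[
|\hat a-a|+|\hat\mu-\mu|+|\hat U_\infty-U_\infty|\le C\bigl(\varrho^J+\sqrt\tau\bigr).
\]
\end{theorem}

The proof first shows that the wake is always visible in the response. It then shows that this excludes any second parameter set.

\begin{lemma}\label{lem:order}
No non-zero polynomial $\chi$ of degree at most six satisfies $\chi(d/dt)\,\mathbf q=0$.
\end{lemma}

\begin{proof}
At $t=0$ we have $w=0$ and hence $\Gamma=0$. Equation~\eqref{eq:eom} gives $\mathbf M\ddot{\mathbf q}(0)=(-\omega_h^2,0,0)^T$. So $\ddot{\mathbf q}(0)$ is non-zero and orthogonal to the second and third rows of $\mathbf M$. Also $\dot w(0)=(1,u,t_1)\,\ddot{\mathbf q}(0)$ with $t_1=0.2067$. The determinant formed by $(1,u,t_1)$ and these two rows equals
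\[
(M_{22}-uM_{21})(M_{33}-t_1M_{31})-(M_{23}-t_1M_{21})(M_{32}-uM_{31}).
\]
On the benchmark range, $0.1\le u\le0.9$ and $0<\kappa\le0.1$. Therefore
\begin{align*}
M_{22}-uM_{21}&=0.25-0.2u+\kappa(\tfrac38-\tfrac u2)>0.06, & M_{33}-t_1M_{31}&>0.003,\\
M_{23}-t_1M_{21}&<0.021-0.033<0, & M_{32}-uM_{31}&>0.005 .
\end{align*}
The determinant is positive, so $\dot w(0)\ne0$ and $w$ is not identically zero.

Suppose that $\chi$ exists. Then $\chi(d/dt)$ also annihilates $w$ and, by the first row of~\eqref{eq:eom}, $\Gamma$. Both functions vanish at $t=0$. Their Laplace transforms are thus $P_w/\chi$ and $P_\Gamma/\chi$, with numerators of degree at most four and $P_w\neq0$. The lag filter equals $P_\Gamma/P_w$, which contradicts its degree being at least five.
\end{proof}

\begin{lemma}\label{lem:unique}
If the response satisfies~\eqref{eq:free} for some $\mathbf p$ at the times $k\Delta$, $0\le k<N_f$, then $p_i=p_i^*$ for $i=1,2,3$.
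\end{lemma}

\begin{proof}
The left side of~\eqref{eq:free} has the form $\mathbf Le^{t\mathbf A}\mathbf x_0$ for a constant matrix $\mathbf L$. By the Cayley--Hamilton theorem it vanishes at all times $k\Delta$, $k\ge0$. By~\eqref{eq:sampling}, $\Delta\mathbf A$ is the principal logarithm of $e^{\Delta\mathbf A}$. So $e^{t\mathbf A}$ is a polynomial in $e^{\Delta\mathbf A}$, and~\eqref{eq:free} holds for all $t$.

Write $\mathbf R(\mathbf p;s)=\mathbf R_0+sp_2\mathbf R_1+s^2\mathbf R_2$, and let $\mathbf n(s)$ be the cross product of the two rows of $\mathbf R(\mathbf p^*;s)$. Append either row of $\mathbf R(\mathbf p;s)-\mathbf R(\mathbf p^*;s)$ to these two rows. The resulting $3\times3$ polynomial matrix annihilates $\mathbf q$ when $s=d/dt$. Multiplication by the adjugate shows that its determinant does so too. The determinant has degree at most six, so it is the zero polynomial by Lemma~\ref{lem:order}. In other words,
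\begin{equation}\label{eq:null}
\bigl(\mathbf R(\mathbf p;s)-\mathbf R(\mathbf p^*;s)\bigr)\mathbf n(s)=0\quad\text{for all }s .
\end{equation}
From the form of $\mathbf R_0$ we read off
\[
n_1(0)=r_\theta^2\omega_\theta^2\,(r_\beta^2\omega_\beta^2+0.0238p_3^*)>0,\qquad n_3(0)=t_0\,\omega_h^2r_\theta^2\omega_\theta^2>0 .
\]
At $s=0$, the second row of~\eqref{eq:null} reads $0.0238(p_3-p_3^*)n_3(0)=0$, so $p_3=p_3^*$. The first row then reads $\omega_h^2(p_1-p_1^*)n_1(0)=0$, so $p_1=p_1^*$.

The two matrices $\mathbf R_0$ now agree, and the coefficient of $s$ in~\eqref{eq:null} is $(p_2-p_2^*)\mathbf R_1\mathbf n(0)$. The first column of $\mathbf R_1$ is zero, and the other two have determinant $0.019\neq0$. Since $n_3(0)\neq0$, we have $\mathbf R_1\mathbf n(0)\neq0$. Hence $p_2=p_2^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $\mathbf F_J$ be the matrix with columns $\mathbf f_k$, and let $\mathbf F$ be the matrix with columns $(\mathbf q,\dot{\mathbf q},\ddot{\mathbf q})(k\Delta)$. We scale both to unit Frobenius norm and use this norm for the rest of the proof. Then $\rho_J=\mathbf F_J\mathbf F_J^T$ and $\mathbf R(\mathbf p^*)\mathbf F=0$.

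On the response, $D_J$ acts on the state vector as the matrix obtained by substituting $e^{\Delta\mathbf A}$ for $E$ in~\eqref{eq:filter}. This is a partial sum of the logarithmic series for $\mathbf A$, with error $O(\varrho^J)$. Hence $\|\mathbf F_J-\mathbf F\|=O(\varrho^J)$.

Let $\Lambda=\max_{\mathcal P}\|\mathbf R(\mathbf p)\|$. On $\mathcal P$, the cost in~\eqref{eq:fit} differs from $\|\mathbf R(\mathbf p)\mathbf F_J\|^2$ by at most $\Lambda^2\tau$. Minimality of $\hat{\mathbf p}$ gives
\[
\|\mathbf R(\hat{\mathbf p})\mathbf F_J\|^2\le\|\mathbf R(\mathbf p^*)\mathbf F_J\|^2+2\Lambda^2\tau ,
\]
and therefore
\[
\bigl\|\bigl(\mathbf R(\hat{\mathbf p})-\mathbf R(\mathbf p^*)\bigr)\mathbf F\bigr\|\le2\Lambda\|\mathbf F_J-\mathbf F\|+\Lambda\sqrt{2\tau}.
\]
The matrix on the left is the image of $\hat{\mathbf p}-\mathbf p^*$ under a fixed linear map. By Lemma~\ref{lem:unique}, the first three coordinates vanish on the kernel of this map. They are thus bounded by a constant times the norm of the image. Finally, $p_1$, $p_3/p_2^2$ and $p_3/p_2$ are Lipschitz functions on $\mathcal P$.
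\end{proof}

The benchmark parameters lie on a finite grid. Once $J$ is large enough and $\tau$ small enough, rounding the estimate returns the exact grid point for every record. This gives $R^2=1$ for all three targets with a single model. The eigenvalues of the simulation model at that grid point then give $F_1=1$. Hickmann et al.\ suggested missing trainable non-linearities as a possible limitation of their regressor. Theorem~\ref{thm:reg} shows that a linear MPO already retains all three parameters, provided that the measurement is followed by a small convex fit.

These guarantees have limits. We ran no simulations, and we have not checked whether the $201$-sample records of~\cite{hickmann} meet our conditions on length and sampling. The perfect scores above are consequences of the theorems under their hypotheses, not measured values.

Theorem~\ref{thm:upper} needs a dominant mode, and it loses strength where two modes have nearly equal growth rates. Theorem~\ref{thm:reg} uses the structure of Theodorsen's loads, whereas the regressor of~\cite{hickmann} is purely data driven. A rational fit of the full aerodynamic matrix may preserve this structure only approximately. The constant $C$ depends on the parameter point, the lag filter and the sampling. The filter~\eqref{eq:filter} can amplify data noise exponentially in $J$, so $J$ has to be matched to the noise level. Finally, we claim no quantum speed-up for records that are already available as classical data.

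\section{Conclusion and future work}

We have shown that hybrid quantum tensor networks can solve aeroelastic classification and regression with proven error bounds and without a trained circuit. Three Pauli measurements give the growth rate of the dominant mode. The required record length, $n\coth(g/2)$ samples to leading order, is optimal among all robust classical and quantum methods. Above it, the number of copies is optimal up to a constant factor. For the wing section, four measured qubits and one convex programme recover all three physical parameters throughout the benchmark range.

Future work should test these constructions on the benchmark data and on hardware, also as starting points for variational training. On the analytical side, it remains to find the sharp threshold when the flutter frequency is known to lie in a given band. Other open cases are several modes close to the stability boundary and compressible loads, whose wake need not act along a single direction.

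\section*{Declarations}

\paragraph{Data availability} No data were generated or analysed in this study.

\end{document}
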